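# The phase portrait of the kissing polynomials without nonlinear steepest descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barhoumi, Celsus and Deaño described the phase portrait, and the large-$n$ recurrence coefficients, for the weight $e^{-nsz}$ on $[-1,1]$ with $s\in\mathbb C$. We give a short self-contained proof that uses no steepest descent analysis and no local parametrices. We also correct the portrait: part of the region stated to have genus one is in fact a Laguerre region.

## 1. Introduction

### 1.1 The problem and earlier work

Let $D_m(t)=\det\big(\int_{-1}^1z^{j+k}e^{-tz}dz\big)_{0\le j,k<m}$, an even entire function. The monic orthogonal polynomial $p_m$ for the weight $e^{-tz}$ exists uniquely if and only if $D_m\ne0$. In that case $\kappa_m:=\int_{-1}^1 p_m^2e^{-tz}dz=D_{m+1}/D_m$. The coefficients in $zp_n=p_{n+1}+\alpha_np_n+\beta_np_{n-1}$ are the meromorphic functions

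$$\alpha_n=-\partial_t\log\kappa_n,\qquad \beta_n=\kappa_n/\kappa_{n-1}=\partial_t^2\log D_n. \tag{1}$$

These are the classical Toda identities [BCE, §2]. The problem is to describe $\alpha_n,\beta_n$ when $t=ns$, with $s$ fixed and $n\to\infty$.

For imaginary $s$ this was done by Deaño [D] in the one-cut case and by Celsus and Silva [CS] in the two-cut case. Barhoumi [B] added Jacobi-type factors. The main result of Barhoumi, Celsus and Deaño [BCD, Theorems 2.1–2.3] gives the phase portrait and the asymptotics for complex $s$. Their proof continues the constructions of [D, CS] in the parameter and then applies the Deift–Zhou method with Airy and Bessel parametrices. I know of no other proof.

This paper reproves that result. The two double-scaling limits [BCD, Theorems 2.4–2.5], in which $s$ depends on $n$, are separate statements and are not treated here.

### 1.2 Statement

With principal square roots, put

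$$r=\sqrt{1-x^2},\qquad \rho(x)=\frac{xe^{r}}{1+r},\qquad g(w)=\int_4^w\sqrt{1-4/v}\,dv,$$

$$\Gamma(s)=\log|\rho(s/2)|,\qquad \Lambda(s)=\operatorname{Re}g(2s).$$

Both $\Gamma$ and $\Lambda$ extend continuously by $0$ to their cuts. Integration gives $g(w)=w-2-2\log w+o(1)$ at infinity.

The genus-zero phase of [BCD, §4.4] is $h_0=2\log(z+\sqrt{z^2-1})-s\sqrt{z^2-1}$. A *breaking point* is an $s$ for which $\operatorname{Re}h_0$ vanishes at the saddle $z=2/s$. It is *critical* if the saddle is multiple or is a branch point. Since $|\operatorname{Re}h_0(2/s)|=2|\Gamma(s)|$, the breaking set is $\mathfrak B=\{\Gamma=0\}$.

For genus one we use the curves

$$X_E:\quad y^2=(z^2-1)\big((sz-2)^2-E\big)=s^2(z^2-1)(z-\lambda_0)(z-\lambda_1),\qquad h=\int_1^z\frac{y\,dz}{z^2-1}.$$

A nonsingular $X_E$ is *Boutroux* if all periods of $dh$ are imaginary.

Let $\Sigma=\gamma_0\cup\gamma_c\cup\gamma_1$ be a simple arc whose three pieces join $-1,\lambda_0,\lambda_1,1$ in this order. Cut $X_E$ along $\gamma_0$ and $\gamma_1$. The first sheet is the one where $y\sim-sz^2$. The points at infinity are $\infty_1,\infty_2$, and $*$ denotes exchange of sheets.

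Let $A$ and $B$ be the cycles over $\gamma_1$ and $\gamma_c$. Let $u=\text{const}\int_1^z dz/y$ have periods $1$ and $\tau$ on them, with $\operatorname{Im}\tau>0$. On the first sheet minus $\Sigma$, write $u=u_\infty+u_1/z+\cdots$. Put

$$\Pi_A=\frac1{4\pi i}\oint_Adh,\qquad \Pi_B=\frac1{4\pi i}\oint_Bdh,\qquad V=\tau\Pi_A-\Pi_B,\qquad \sigma=2+\lambda_0-\lambda_1.$$

Let $\Theta(\zeta)=\sum_m e^{\pi i\tau m^2+2\pi im\zeta}$. Its zeros are the points $\zeta\equiv K:=(1+\tau)/2$ modulo $\mathbb Z+\tau\mathbb Z$. With $Z=\Theta'/\Theta$, define

$$\mathcal A(W)=\frac{\lambda_0^2-\lambda_1^2}{2\sigma}+u_1\big[Z(W+2u_\infty)-Z(W)-Z(2u_\infty)\big],$$

$$\mathcal B(W)=\frac{\sigma^2}{16}\,\frac{\Theta(0)^2\,\Theta(W+2u_\infty)\,\Theta(W-2u_\infty)}{\Theta(2u_\infty)^2\,\Theta(W)^2}.$$

If $\sigma=0$, these are read by continuity in $E$; see (11). Finally, $\mathbb N(s,\epsilon)$ is the set of $n$ for which $nV$ has distance at least $\epsilon$ from the zeros of $\Theta$.

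**Theorem.** Let $t=ns$.

**(a) Portrait.** There is an even continuous function $Y$ on $\mathbb R$, zero at $\pm2$ and positive and analytic elsewhere, such that

$$\mathfrak G_0:=\{\Gamma<0\}=\{|\operatorname{Re}s|<2,\ |\operatorname{Im}s|<Y(\operatorname{Re}s)\},$$

$$\mathfrak L:=\{\Lambda\ge0\}\setminus[0,2]=\{\operatorname{Re}s>2,\ |\operatorname{Im}s|\le Y(\operatorname{Re}s)\}.$$

The set $\mathfrak B$ consists of the rays $\pm[2,\infty)$ and the two conjugate arcs from $-2$ to $2$ that bound $\mathfrak G_0$. The critical breaking points are $\pm2$. The complement of $\overline{\mathfrak G_0}\cup\mathfrak L\cup(-\mathfrak L)$ is $\mathfrak E:=\{|\operatorname{Im}s|>Y(\operatorname{Re}s)\}$.

**(b) Genus zero.** Uniformly on compact subsets of $\mathfrak G_0$, we have $D_{n-1}D_nD_{n+1}\neq0$ for large $n$, and

$$\alpha_n=\frac{2s}{(s^2-4)^2n^2}+O(n^{-3}),\qquad \beta_n=\frac14+\frac{s^2+4}{4(s^2-4)^2n^2}+O(n^{-4}).$$

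**(c) Laguerre regions.** If $s\in\mathfrak L$, then $D_{n-1}D_nD_{n+1}\ne0$ for large $n$, and

$$\alpha_n=-1+\frac{2n+1}{ns}+O\big(n^{-1}e^{-n\Lambda(s)}\big),\qquad\beta_n=\frac1{s^2}+O\big(n^{-1}e^{-n\Lambda(s)}\big).$$

This also covers $-\mathfrak L$, since $\alpha_n$ is odd and $\beta_n$ is even in $s$.

**(d) Genus one.** If $s\in\mathfrak E$, exactly one $X_E$ is Boutroux. We can take $\Sigma\subset\{\operatorname{Re}h=0\}$, and then $\operatorname{Re}h>0$ on both sides of $\gamma_0$ and $\gamma_1$ on the first sheet. For large $n\in\mathbb N(s,\epsilon)$ we have $D_n\ne0$ and

$$\alpha_n=\mathcal A(nV)+O_\epsilon(1/n),\qquad\beta_n=\mathcal B(nV)+O_\epsilon(1/n).$$

The first estimate is in the spherical metric. If $nV+2u_\infty$ also has distance at least $\epsilon$ from the zeros of $\Theta$, it holds in the usual sense and $D_{n+1}\neq0$. For small $\epsilon$, the set $\mathbb N(s,\epsilon)$ contains at least one of any two consecutive integers.

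### 1.3 What is new

Parts (a) and (b) are Theorems 2.1 and 2.2 of [BCD]. Part (d) is their Theorem 2.3 with the functions $\mathcal M_{1},\mathcal M_2$ written out. Up to orientation conventions, $nV$ is their phase $n(\omega_0+\Delta_0)$, and the index sets agree after a change of $\epsilon$. Their Theorem 2.3 needs three corrections.

1. It is stated for all nonreal $s\notin\overline{\mathfrak G_0}$, but the genus-one formulas fail at every point of $\pm\mathfrak L$, for example at $s=3+i$ (§6.5). The continuation argument overlooks the collision of a branch point $\lambda_j$ with $\pm1$. Parts (c) and (d) together cover every $s$ in their statement.
2. The first term of $\mathcal A$ is printed there with the opposite sign.
3. The function $\mathcal A$ has a pole at $W\equiv K-2u_\infty$, which their index set does not exclude. This is why we use the spherical metric.

Apart from these corrections, the contribution is the proof.

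- Part (b) is one contraction on even power series. It works because $2n+1$ is odd.
- Part (c) is a trace-norm estimate.
- In (d), the curve is the unique solution of a monotone equation in one complex variable. Orthogonality then reduces to two identities between Wronskians, which are evaluated away from all turning points and endpoints.

No result of [BCD], [D] or [CS] is used.

Several ideas have precedents. Equation (4) below is a form of the Painlevé V equation in [BCE], and $\rho$ is the classical variable for Bessel functions of large order [O]. The monotone map of §5 is the gradient of a regularized area, the functional by which Eynard and Oukassi [EO] obtain Boutroux curves. Liouville–Green analysis of semiclassical orthogonal polynomials appears in [N, MRS], and related quantization conditions appear in [M, BCG]. The use of Brouwer's theorem to attain exact monodromy data is due to Kitaev [K]. The Cauchy-transform description of orthogonality is that of [FIK].

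## 2. Proof of (a)

We have $d\log\rho=r\,dx/x$. Hence, for $\operatorname{Im}s>0$,

$$\frac{\partial\Gamma}{\partial\operatorname{Im}s}=-\operatorname{Im}\frac{\sqrt{1-s^2/4}}s>0,\qquad \frac{\partial\Lambda}{\partial\operatorname{Im}s}=-2\operatorname{Im}\sqrt{1-2/s}<0.$$

For the first inequality, the quotient has square $s^{-2}-1/4$, so it is real only for real $s$. The sign can therefore be read at $s=i$.

Along upward vertical lines, $\Gamma\to+\infty$ and $\Lambda\to-\infty$. On the real axis, $\Gamma<0$ on $(-2,2)$ and $\Gamma=0$ elsewhere, while $\Lambda>0$ exactly on $(2,\infty)$.

So in the upper half-plane $\{\Gamma=0\}$ is an analytic graph over $(-2,2)$, and $\{\Lambda=0\}$ is an analytic graph over $(2,\infty)$. Their heights tend to $0$ at $2$, because $\Gamma>0>\Lambda$ on $2+i(0,\infty)$. By symmetry these graphs define $Y$. The saddle $2/s$ is simple, and it meets a branch point only when $s=\pm2$. ∎

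The map $\rho$ is proper from $\frac12\mathfrak G_0$ to the unit disc and has a single simple zero. It is therefore conformal.

## 3. Proof of (b)

### 3.1 A differential equation

Take $t$ real, let a dot denote $\partial_t$, and put $\nu=2n+1$. Differentiating the orthogonality relations gives $\dot p_n=\beta_np_{n-1}$. By (1) and the recurrence, $\ddot p_n=(z-\alpha_n)\dot p_n-\beta_np_n$. Thus $\varphi=p_ne^{-tz/2}/\sqrt{\kappa_n}$ satisfies

$$\ddot\varphi=\Big(\tfrac14(z-\alpha_n)^2+\tfrac12\dot\alpha_n-\beta_n\Big)\varphi. \tag{2}$$

Integrating $\partial_z(\varphi^2)$ and $\partial_z(z\varphi^2)$ over $[-1,1]$ gives

$$\varphi(1)^2-\varphi(-1)^2=-t,\qquad\varphi(1)^2+\varphi(-1)^2=\nu-t\alpha_n.$$

Put $x=t/\nu$, $f=x\alpha_n$ and $F_\pm=1-f\pm x$, so that $\varphi(\mp1)^2=\nu F_\pm/2$. With primes denoting $\partial_x$, let

$$S_\pm=\frac{(\sqrt{F_\pm})''}{\sqrt{F_\pm}}=\frac{F_\pm''}{2F_\pm}-\frac{(F_\pm')^2}{4F_\pm^2}.$$

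Equation (2) at $z=\pm1$ becomes

$$\alpha_n=\frac{S_+-S_-}{\nu^2},\qquad\beta_n=\frac{1+\alpha_n^2}4+\frac{\alpha_n'}{2\nu}-\frac{S_++S_-}{2\nu^2}. \tag{3}$$

Multiply the first identity by $\nu^2xF_+F_-$ and write $\vartheta=x\partial_x$. The result is

$$\vartheta^2f+\frac{(1-f)\big(x^2+(\vartheta f)^2\big)+2x^2\vartheta f}{(1-f)^2-x^2}=\nu^2\big((1-f)^2-x^2\big)f. \tag{4}$$

Our $f=\sum f_kx^k$ is even and vanishes at $0$. For such a series, (4) expresses $(\nu^2-k^2)f_k$ through earlier coefficients. Since $\nu$ is odd and $k$ is even, *$x\alpha_n$ is the only even analytic solution of (4) that vanishes at $0$.*

### 3.2 The contraction

Use $\rho$ as the coordinate on $\frac12\mathfrak G_0$. It is odd in $x$, and $\vartheta=r\delta$ with $\delta=\rho\,\partial_\rho$. We have

$$\vartheta^2f+2x^2r^{-2}\vartheta f=r^3\delta(r^{-1}\delta f),$$

so the substitution $f=r^{1/2}v$ removes the linear first-derivative term from (4). Dividing by $r^{5/2}$, we obtain

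$$(\nu^2-\delta^2)v=\mathcal N(v):=G_0+vG_1+(\delta v)^2G_2+\nu^2r^{-3/2}v^2(2-r^{1/2}v),\qquad G_0=x^2r^{-9/2}. \tag{5}$$

Here $G_1,G_2$ are functions of $(\rho,v,\delta v)$, independent of $\nu$ and even in $\rho$. For each $R<1$ they are holomorphic near $\{|\rho|\le R\}\times\{(0,0)\}$.

Fix $R<1$. For series $v=\sum_{k=2,4,\dots}v_k\rho^k$, put

$$\|v\|=\sum|v_k|R^k,\qquad\|v\|_*=\nu\|v\|+\|\delta v\|.$$

The first norm is submultiplicative. By parity $|\nu^2-k^2|\ge\nu+k$, and so

$$\|(\nu^2-\delta^2)^{-1}v\|_*\le\|v\|.$$

For $v^0=G_0/\nu^2$, the two sides of (5) differ by at most $C_1\nu^{-2}$ in norm. On the ball $\|v-v^0\|_*\le2C_1\nu^{-2}$, both $\|v\|$ and $\|\delta v\|$ are $O(\nu^{-2})$. Hence on this ball

$$\|\mathcal N(v)-\mathcal N(\tilde v)\|\le C\|v-\tilde v\|+C\nu^{-2}\|\delta(v-\tilde v)\|\le C\nu^{-1}\|v-\tilde v\|_*.$$

For large $\nu$, the map $(\nu^2-\delta^2)^{-1}\mathcal N$ is therefore a contraction of the ball into itself. Its fixed point satisfies $\|v-v^0\|=O(\nu^{-3})$, and $r^{1/2}v=x\alpha_n$ by uniqueness.

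Thus $\alpha_n$ is holomorphic for $|\rho|<R$. Locally uniformly there, together with its $x$-derivatives,

$$\alpha_n=\frac{x}{\nu^2(1-x^2)^2}+O(\nu^{-3}).$$

By (3), $\beta_n$ is holomorphic too, and

$$\beta_n=\frac14+\sum_\pm\left[\frac1{8(\nu\pm t)^2}+\frac1{4(\nu\pm t)^3}\right]+O(\nu^{-4})=\frac14+\sum_\pm\frac1{8(2n\pm t)^2}+O(n^{-4}).$$

Setting $t=ns$ gives both formulas. By (1), a zero of $D_n$ would be a pole of $\beta_n$, so $D_n\neq0$. Then $\beta_n\ne0$ gives $D_{n\pm1}\neq0$. ∎

## 4. Proof of (c)

Substitute $x=t(z+1)$ and use the Laguerre polynomials $L_j$, which are orthonormal for $e^{-x}$ on $(0,\infty)$. This gives

$$D_m=\det(I-R_m)\prod_{j<m}\frac{j!^2e^t}{t^{2j+1}},\qquad R_m=\Big(\int_{2t}^{2t+\infty}L_jL_k\,e^{-x}dx\Big)_{j,k<m}. \tag{6}$$

Write $x=nw$ with $w\in2s+[0,\infty)$. This ray has positive distance from $[0,4]$, and $\operatorname{Re}g'\ge c>0$ on it.

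The Laguerre recurrence reads $(x-J)(L_0,\dots,L_{n-1})^T=(0,\dots,0,-nL_n)^T$. The matrix $J$ is real symmetric, and its spectrum lies in $[0,4n]$ by Gershgorin's theorem. Hence $\sum_{j\le n}|L_j|^2\le C|L_n|^2$ on the ray, and the zeros $w_i$ of $L_n(nw)$ lie in $[0,4]$.

For $S(w)=\frac1n\sum_i(w-w_i)^{-1}$, Laguerre's differential equation becomes

$$(1-2S)^2=1-\frac4w-\frac{4(wS)'}{nw}.$$

Since $(wS)'=O(w^{-2})$ and $S(\infty)=0$, we get $1-2S=g'+O(n^{-1}w^{-3})$. So $L_n(nw)^2e^{-nw+ng(w)}$ has logarithmic derivative $O(w^{-3})$. Its limit at infinity is $(n^ne^{-n}/n!)^2=O(1/n)$. Therefore

$$\sum_{j\le n}\big|L_j(nw)^2e^{-nw}\big|\le Cn^{-1}e^{-n\operatorname{Re}g(w)}.$$

It follows that, for $m\le n+1$, the trace norms of $R_m$ and $\partial_tR_m$ are $O(n^{-1}e^{-n\Lambda(s)})$. The same bound then holds for $\log\det(I-R_m)$ and its $t$-derivative. Inserting (6) into (1) proves (c). ∎

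## 5. The Boutroux curve

**Lemma 1.** Let $s\notin\mathbb R$. If $\Gamma(s)\Lambda(s)\Lambda(-s)\ne0$, exactly one $X_E$ is Boutroux, and $E$ depends continuously on $s$. Otherwise none is.

*Proof.* Write $\operatorname{sgn}w=w/|w|$, let $d^2z$ be area measure, and put

$$\Phi(E)=\lim_{R\to\infty}\int_{|z|<R}\operatorname{sgn}\big(E-(sz-2)^2\big)\frac{d^2z}{|z^2-1|}.$$

For $|z|\ge C(1+|E|^{1/2})$, the integrand is $-\operatorname{sgn}(s^2z^2)|z|^{-2}+O(|z|^{-3}+|E||z|^{-4})$. The first term has mean zero on circles. So $\Phi$ exists and is continuous in $(s,E)$.

For large $E$, a disc $|z|<c|E|^{1/2}$ contributes at least $c'\log|E|$ to $\operatorname{Re}(\bar E\Phi)/|E|$, and the rest contributes $O(1)$. By a winding number argument, $\Phi(E)=-\pi$ has a solution. The solutions are bounded locally uniformly in $s$.

Next, $\operatorname{Re}\big[\overline{(w-w')}(\operatorname{sgn}w-\operatorname{sgn}w')\big]>0$ unless $w'/w>0$. Integrating this inequality shows that $\Phi$ is injective. So the solution is unique, and hence continuous in $s$.

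We now identify the equation $\Phi=-\pi$. Let $\omega=dz/y$. Directly from the definitions,

$$\text{p.v.}\int_{X_E}2\operatorname{Re}(dh)\wedge\omega=-4i\,\overline{\Phi(E)}.$$

Suppose $X_E$ is nonsingular. The residues of $dh$ are real, so there is a unique $k\in\mathbb C$ for which $\operatorname{Re}(dh-k\omega)=dU$ with $U$ single-valued. Near $\infty_{1},\infty_2$ we have $U=\mp\operatorname{Re}(sz)+O(\log|z|)$ and $\omega\sim\mp dz/(sz^2)$. So the integral of $2U\omega$ over each large circle tends to $2\pi i$, and Stokes' theorem gives

$$-4i\big(\overline{\Phi(E)}+\pi\big)=\bar k\int_{X_E}\bar\omega\wedge\omega.$$

Thus $\Phi(E)=-\pi$ exactly when $k=0$, that is, when $X_E$ is Boutroux.

The singular values are $E=0,(s-2)^2,(s+2)^2$. Each gives one node, at $z_0=2/s,1,-1$ respectively. On the normalization, which is a sphere, let $U=\operatorname{Re}\int dh$, integrated from a branch point. Then $U$ is single-valued and odd, and $\omega$ has simple poles with opposite residues over $z_0$. The same calculation makes $\overline\Phi+\pi$ a nonzero multiple of $U(z_0)$.

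Finally, $|U(z_0)|$ equals $2|\Gamma(s)|$, $|\Lambda(s)|$, $|\Lambda(-s)|$ respectively. Indeed $dh=\pm dh_0$ in the first case and $dh=\pm d\,g(s(z+1))$ in the second, and the third is symmetric. ∎

**Lemma 2.** Let $s\in\mathfrak E$ and let $X_E$ be Boutroux. Then $\{\operatorname{Re}h=0\}$ is a tree of the following form, with $\ell_0,\ell_1$ unbounded.

```
                   H₋
  ───ℓ₀───λ₀──────γ_c──────λ₁───ℓ₁───
          │γ₀              │γ₁
         −1        H₊      1
```

On the first sheet, a branch of $h$ maps $H_\pm$ conformally onto $\{\pm\operatorname{Re}h>0\}$. Moreover $0<|\Pi_A|<1$.

*Proof.* The function $U=\operatorname{Re}h$ is single-valued and odd on $X_E$, so it vanishes at all four branch points. Let $\mathcal T\subset\mathbb C$ be its zero set. In suitable local coordinates, $\mathcal T$ is $\{\operatorname{Re}\zeta^{1/2}=0\}$ near $\pm1$ and $\{\operatorname{Re}\zeta^{3/2}=0\}$ near $\lambda_j$. Elsewhere $dU\ne0$, and $\mathcal T$ crosses each large circle transversally at two points.

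By the maximum principle for $|U|$, there are no cycles. Counting the two ends, $\mathcal T$ has six vertices and five edges, so it is a tree. The vertices $\lambda_0,\lambda_1$ are adjacent, and each carries two leaves.

The complement of $\mathcal T$ has two simply connected components. On each of them $h$ is a proper map to a half-plane with no critical points, so it is conformal.

The local descriptions above vary continuously with $s$, so $\mathcal T$ moves by isotopy. Each of the two components of $\mathfrak E$ contains large imaginary $s$, and it suffices to find the shape for those. For such $s$, uniqueness in Lemma 1 makes $\mathcal T$ symmetric under $z\mapsto-\bar z$.

Suppose this reflection fixes both $\lambda_j$. Then $1$ and $-1$ are attached to the same $\lambda_j$, and the three bounded edges form a tripod with one complementary component on all its sides. Collapsing a large circle onto the tripod shows that its $|dh|$-length is $2\pi$. But the $\lambda_j$ are imaginary, so $|h'|^2\ge|s|^2/5$ on $|z-1|\le1/2$. This is impossible for large $|s|$.

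So the reflection exchanges the $\lambda_j$, and each carries one end and one of $\pm1$. It preserves both complementary components, since each contains one end of the imaginary axis. Hence $\gamma_0$ and $\gamma_1$ protrude into the same component, which we call $H_+$.

On the first sheet, the flux of $U$ through a large circle is $4\pi$. It equals the flux out of $\gamma_0\cup\gamma_1$. Therefore $U>0$ in $H_+$, $U<0$ in $H_-$, and $\int_{\gamma_0\cup\gamma_1}|dh|=2\pi$. In particular $|\Pi_A|=\frac1{2\pi}\int_{\gamma_1}|dh|\in(0,1)$. ∎

Since $\Pi_A,\Pi_B$ are real, it follows that $V\notin\mathbb Z+\tau\mathbb Z$. This proves the last sentence of (d).

## 6. Proof of the asymptotics in (d)

Fix $s\in\mathfrak E$, its Boutroux value $E_0$, and the tree of Lemma 2. We consider a two-parameter family of linear systems and find a member that is solved by $p_n$.

### 6.1 An exact criterion

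Let $E$ be near $E_0$ and let $P=(\xi,\eta)\in X_E$. Define

$$a=-sz^2+2z+a_0,\qquad a_0=s\xi^2-2\xi-\eta,\qquad b=z-\xi,\qquad c=(y^2-a^2)/b.$$

The polynomial $y^2-a^2$ has degree at most two and vanishes at $\xi$, so $\deg c\le1$. Consider

$$\Psi'=nM\Psi,\qquad M=\frac1{2(z^2-1)}\begin{pmatrix}a&b\\c&-a\end{pmatrix}. \tag{7}$$

The coefficient $a_0$ is holomorphic at $P=\infty_2$. Near that point we use $b=1-z/\xi$ instead, which is a constant diagonal conjugation of (7). Thus every $P\ne\infty_1$ is allowed.

We use two textbook facts about singular points of linear equations (see [O, Chapters 5 and 7]).

- The residues of $M$ at $\pm1$ are nilpotent. So there is a local fundamental matrix $G(z)(I+N\log(z\mp1))$, with $G$ holomorphic and $N^2=0$.
- Infinity is an irregular point of rank one. There are solutions
$$\mathbf p=z^ne^{-tz/2}\big(\mathbf e_1+O(1/z)\big),\qquad\mathbf q=z^{-n}e^{tz/2}\big(\mathbf e_2+O(1/z)\big),$$
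with these expansions valid in closed subsectors of $|\arg(sz)|<3\pi/2$ and $|\arg(-sz)|<3\pi/2$ respectively.

Regard $\mathbf p$ as a solution on $H_-$ and $\mathbf q$ as a solution on $H_+$. Each is recessive in its domain. Let $+$ denote the side of $\Sigma$ on which $H_-$ meets $\gamma_c$, and write $[\cdot,\cdot]$ for the determinant. Each edge carries the constant Wronskian of the solutions on its two sides:

$$\Delta(e)=[\mathbf p,\mathbf q]\quad\text{on }e=\ell_0,\gamma_c,\ell_1,\qquad\Delta(\gamma_j)=[\mathbf q_+,\mathbf q_-]\quad\text{on }\gamma_j\ (j=0,1).$$

Letting $z\to\infty$ shows that $\Delta(\ell_0)=\Delta(\ell_1)=1$.

**Lemma 3.** Suppose that

$$\Delta(\gamma_c)=\Delta(\ell_0),\qquad\Delta(\gamma_0)=\Delta(\gamma_1)\ne0. \tag{8}$$

Then $D_n\ne0$, and with $(bc)_2$ the coefficient of $z^2$ in $bc$,

$$\alpha_n=\frac{2n+1}{ns}-\xi,\qquad\beta_n=-\frac{(bc)_2}{4s^2}=\frac{E+s^2-2sa_0}{4s^2}. \tag{9}$$

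*Proof.* Let $\mathbf q^0,\mathbf q^c,\mathbf q^1$ be the continuations of $\mathbf q$ into $H_-$ across $\ell_0,\gamma_c,\ell_1$. The $\lambda_j$ are regular points of (7). So solutions on $H_-$ continue through $\lambda_j$ along $\gamma_j$, and there $\mathbf q_+=\mathbf q^j$ and $\mathbf q_-=\mathbf q^c$.

By (8), $\mathbf q^0-\mathbf q^1$ has zero Wronskian with both $\mathbf p$ and $\mathbf q^c$, which are independent. Hence $\mathbf q^0=\mathbf q^1$. Also by (8), $\mathbf q^0-\mathbf q^c$ is a nonzero multiple of $\mathbf p$.

Thus $\mathbf q$ is single-valued off $\Sigma$, and its jump on all of $\Sigma$ is one nonzero multiple of $\mathbf p$. By the first textbook fact, this jump is holomorphic at $\pm1$, so $\mathbf p$ is entire. Both expansions at infinity now hold in every direction.

Write $\mathbf pe^{tz/2}=(r_1,r_2)^T$. Then $r_1$ is a monic polynomial of degree $n$, and $\deg r_2<n$. Cauchy's formula gives $\mathbf qe^{-tz/2}=(\hat r_1,\hat r_2)^T$, where

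$$\hat r(z)=k\int_\Sigma\frac{r(x)e^{-tx}}{z-x}\,dx$$

for a constant $k\ne0$. Since $\hat r_1=O(z^{-n-1})$, the polynomial $r_1$ is orthogonal to all lower degrees.

Suppose $r$ has degree less than $n$ and is orthogonal to all degrees less than $n$. Then $r\hat r_i-\hat rr_i$ is entire and vanishes at infinity, so it is zero for $i=1,2$. As $r_1\hat r_2-r_2\hat r_1=1$, we get $r=0$. Hence $D_n\ne0$ and $r_1=p_n$.

Since $\hat r_2\sim z^{-n}$, Cramer's rule shows that the coefficient of $z^{n-1}$ in $r_2$ is $D_{n-1}/(kD_n)$. Orthogonality also gives $r_1\hat r_1=\widehat{r_1^2}=k\kappa_n(z^{-1}+\alpha_nz^{-2}+\cdots)$. From $nM=(\mathbf p,\mathbf q)'(\mathbf p,\mathbf q)^{-1}$ we obtain

$$nM_{12}=k\kappa_n\Big(\frac tz+\frac{t\alpha_n-2n-1}{z^2}+\cdots\Big),\qquad nM_{21}=-\frac{tD_{n-1}}{kD_n\,z}+\cdots.$$

Comparison with (7) gives (9). The case $\kappa_n=0$ corresponds to constant $b$, and then $\alpha_n=\xi=\infty$. ∎

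### 6.2 Theta functions

Put $N_0=(z-\lambda_0)(z-1)$ and $N_1=(z+1)(z-\lambda_1)$. Let $\phi=(N_1/N_0)^{1/4}$, cut along $\gamma_0\cup\gamma_1$, with $\phi(\infty)=1$.

On $X_E$, the function $\phi^2+1=1-sN_1/y$ has simple poles at $1$ and $\lambda_0$. Its zeros are $\infty_2$ and one more point $P_0$. Since $u(\lambda_0)\equiv K$, Abel's theorem gives $u(P_0)\equiv u_\infty+K$. We parametrize $P$ by

$$u(P)\equiv u_\infty+K+W. \tag{10}$$

Thus $P=\infty_1$ exactly when $\Theta(W)=0$. We claim that

$$\frac2s-\xi=\mathcal A(W),\qquad\frac{E+s^2-2sa_0}{4s^2}=\mathcal B(W). \tag{11}$$

By continuity we may assume $\sigma\neq0$. In the first identity, both sides are elliptic in $W$, with simple poles at $K$ and $K-2u_\infty$ and residue $-u_1$ at $K$. In the second, both sides have only a double pole at $K$, and both vanish at $K-2u_\infty$, where $b$ is constant. It therefore suffices to check $W=0$.

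At $P_0$ we have $y=sN_0=sN_1$. Hence $a=-s(N_0+N_1)/2$ and $bc=-s^2(N_1-N_0)^2/4$. Now $N_1-N_0=\sigma z-(\lambda_0+\lambda_1)$ and $\lambda_0+\lambda_1=4/s$. So $\xi=(\lambda_0+\lambda_1)/\sigma$, and the left sides of (11) equal $(\lambda_0^2-\lambda_1^2)/(2\sigma)$ and $\sigma^2/16$, as required.

### 6.3 Evaluating the Wronskians

Let $E$ be near $E_0$, and let $W$ range over a compact set on which $\Theta\ne0$. For the cuts of $X_E$ we use the arcs of the tree, adjusted inside small discs about the $\lambda_j$.

**The approximate solution.** The matrix $M$ has eigenvalue $h'/2$ with eigenvector $(1,\psi)^T$, where $\psi=(y-a)/b$. The poles of $\psi$ are $P$ and $\infty_2$. Scale this eigenvector to $\mathbf v=f\cdot(1,\psi)^T$ so that $\mathbf v'$ is a multiple of $\mathbf v^*$. This means

$$d\log f=\frac{d\psi}{\psi^*-\psi}.$$

The right side has simple poles, with residue $1$ at $P$ and at $\infty_2$, and residue $-\frac12$ at each branch point. Residues add when these points coincide. Comparing residues, we may take

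$$f=(\phi+\phi^{-1})\,\frac{\Theta(u-u_\infty-W)}{\Theta(u-u_\infty)}\,e^{2\pi i\mu u}$$

for a constant $\mu=\mu(E,W)$ that does not depend on $n$. Evaluating $d\log f$ at any regular point shows that $\mu$ is holomorphic.

Away from the branch points, $\mathbf v$ is holomorphic and nonzero, including at infinity. Thus $\mathbf v'=k_2\mathbf v^*$ and $(\mathbf v^*)'=k_1\mathbf v$, with $k_i=O(z^{-2})$. Also $[\mathbf v,\mathbf v^*]$ is a nonzero constant.

**The Liouville–Green estimate.** Take a path from infinity that avoids the branch points and on which $d\operatorname{Re}h\ge c_0|dz|$, with $c_0>0$. Then $\Psi=e^{nh/2}(x_1\mathbf v+x_2\mathbf v^*)$ solves (7) if

$$x_1(z)=1-\int_\infty^zk_1x_2\,d\zeta,\qquad x_2(z)=-\int_\infty^ze^{-n(h(z)-h(\zeta))}k_2x_1\,d\zeta.$$

In the supremum norm, the first integral operator is bounded and the second is $O(1/n)$. Iteration gives a recessive solution

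$$\Psi=e^{nh/2}\big(\mathbf v+O(1/n)\big). \tag{12}$$

Lemma 2 supplies the paths. Mark an interior point on each edge. In each half-plane $h(H_\pm)$, follow one horizontal ray from infinity to a fixed interior point, and then go straight to each marked boundary point. Use the first sheet over $H_-$ and the second over $H_+$. The inequality $d\operatorname{Re}h\ge c_0|dz|$ holds on these paths for $E=E_0$, and it persists for $E$ near $E_0$.

Hence (12) describes $\mathbf p$ and $\mathbf q$ at all marked points, up to one constant factor for each, uniformly in $(E,W)$.

**The ratios.** Since $n$ is an integer,

$$\chi(u)=e^{nh/2+2\pi i\mu u}\,\frac{\Theta(u-u_\infty-W)}{\Theta(u-u_\infty)}$$

is single-valued in the $u$-plane. Under $u\mapsto u+1$ and $u\mapsto u+\tau$, it is multiplied by $e^{2\pi iJ_A}$ and $e^{2\pi iJ_B}$, where

$$J_A=n\Pi_A+\mu,\qquad J_B=n\Pi_B+\tau\mu+W.$$

Up to constants, the approximations to $\mathbf p$ and $\mathbf q$ are the following functions on $\mathbb C\setminus\Sigma$:

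$$\mathbf F=\chi(u)(\phi+\phi^{-1})\binom1\psi,\qquad\mathbf G=\chi(-u)(\phi-\phi^{-1})\binom1{\psi^*}.$$

Their Wronskian $[\mathbf F,\mathbf G]$ is a nonzero constant.

Both $\gamma_0$ and $\gamma_1$ run from a zero of $\phi^4$ to a pole. So $\phi_+=\iota\phi_-$ on both arcs, with the same $\iota\in\{i,-i\}$. Consequently:

- On $\gamma_1$, $u_++u_-=0$, so $\mathbf G_+=\iota\mathbf F_-$.
- On $\gamma_0$, $u_++u_-=\pm\tau$, so $\mathbf G_+=\iota e^{\mp2\pi iJ_B}\mathbf F_-$.
- On $\gamma_c$, $u_+-u_-=\pm1$, so $\mathbf F_+=e^{\pm2\pi iJ_A}\mathbf F_-$.

For large $n$, all the $\Delta$ are therefore nonzero, and

$$\frac{\Delta(\gamma_c)}{\Delta(\ell_0)}=e^{\pm2\pi iJ_A}\big(1+O(1/n)\big),\qquad\frac{\Delta(\gamma_0)}{\Delta(\gamma_1)}=e^{\pm2\pi iJ_B}\big(1+O(1/n)\big). \tag{13}$$

The signs are fixed and will not matter. The error terms are continuous in $(E,W)$.

### 6.4 Solving the two equations

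Let $n\in\mathbb N(s,\epsilon)$ and $\tau_0=\tau(E_0)$. By the Boutroux condition, $n\Pi_A(E_0)$ and $n\Pi_B(E_0)$ are real. Let $\theta_A,\theta_B$ be their fractional parts. Then $W_n=\tau_0\theta_A-\theta_B$ is bounded and congruent to $nV$.

Since $\partial_E\,dh=-dz/(2y)$, we have $\Pi_A'\ne0$ and $\Pi_B'=\tau\Pi_A'$. For $|w_1|,|w_2|\le\epsilon/2$ and large $n$, we can therefore define $W$ and $E=E_0+O(1/n)$ by

$$W=W_n+w_2,\qquad n\big(\Pi_A(E)-\Pi_A(E_0)\big)=w_1-\theta_A-\mu(E_0,W).$$

Modulo integers,

$$J_A=w_1+O(1/n),\qquad J_B=\tau_0w_1+w_2+O(1/n).$$

Take logarithms in (13). The conditions (8) then follow from an equation $w=\mathcal R_n(w)$, where $\mathcal R_n$ is continuous and $O_\epsilon(1/n)$ on the closed bidisc. Brouwer's theorem gives a solution, and it satisfies $w=O_\epsilon(1/n)$.

Lemma 3 and (11) now give $D_n\ne0$ and

$$\alpha_n=\mathcal A(W)+\frac1{ns},\qquad\beta_n=\mathcal B(W).$$

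Here $\mathcal A,\mathcal B$ belong to $X_E$, and $(E,W)=(E_0,W_n)+O_\epsilon(1/n)$.

By (10) and (11), $\mathcal B$ is holomorphic in $(E,W)$ where $\Theta(W)\ne0$. Likewise $\mathcal A$ is a holomorphic map to the Riemann sphere, and it is finite where $\Theta(W)\Theta(W+2u_\infty)\ne0$. Replacing $(E,W)$ by $(E_0,W_n)$ therefore costs $O_\epsilon(1/n)$. By (1), $\alpha_n$ is finite exactly when $D_{n+1}\neq0$. This proves (d). ∎

### 6.5 Why (d) cannot extend to the Laguerre regions

For $s\in\mathfrak L$, part (c) gives $(\alpha_n,\beta_n)\to(2/s-1,\,s^{-2})$. Suppose that $(\mathcal A,\mathcal B)$ took this value on some nonsingular $X_E$. By (11), we would have $\xi=1$, hence $\eta=0$ and $a_0=s-2$, and hence $E=(s-2)^2$. That is a singular value, a contradiction.

Since the torus is compact, $(\mathcal A,\mathcal B)$ stays a positive distance from the true limit. So the genus-one formulas fail on $\mathfrak L$ along every subsequence. The same holds on $-\mathfrak L$ by symmetry.
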